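\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\E}{\mathbf{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\Prob}[1]{\mathbf P\{#1\}}

\begin{document}

\title[Localised Eigenvectors in Scale-Free Random Graphs]{Localised Eigenvectors in Scale-Free Inhomogeneous Random Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the adjacency matrix of supercritical rank-one random graphs with bounded mean degree. We show that almost every vertex of large degree carries an exponentially localised eigenvector, no matter how slowly the degree grows. This includes the Erd\H{o}s--R\'enyi graph with constant mean degree. For scale-free weights with tail exponent greater than two, a comparison of eigenvalues and weights then shows that, whenever $k\to\infty$ and $k=o(n)$, all but $o(k)$ of the top $k$ eigenvectors are localised at a single vertex. Thus localisation holds, up to a small proportion of eigenvectors, at energies that do not grow with the size of the graph.
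\end{abstract}

\maketitle

\section{Introduction}

This paper is about the eigenvectors that belong to the large eigenvalues of sparse inhomogeneous random graphs. We prove that, throughout the tail of the spectrum, almost all of them are concentrated around a single hub.

The leading eigenvectors of the adjacency matrix are widely used to rank the vertices of a network and to describe processes running on it. It matters a great deal whether they are spread over the network or sit on a small part of it. A vertex of large degree $D$ forms a star with its neighbours, and this star has the eigenvalue $\sqrt D$. In physics it has long been predicted that the spectral tails of a random graph with bounded mean degree consist of eigenvectors localised at such vertices, and that this is so for all eigenvalues above a constant, see \cite{BM,DGMS,MNB}.

The rigorous results known to us concern eigenvalues that diverge with the number $n$ of vertices. The largest eigenvalues were related to the largest degrees in \cite{KS} for the Erd\H{o}s--R\'enyi graph and in \cite{MP,CLV} for power-law graphs. Alt, Ducatez and Knowles \cite{ADK1,ADK2,ADK3} established semilocalised and localised phases for Erd\H{o}s--R\'enyi graphs whose mean degree tends to infinity. For constant mean degree, Hiesmayr and McKenzie \cite{HM} proved localisation of the top $n^{o(1)}$ eigenvectors. For inhomogeneous graphs with bounded degree variance, Buc-d'Alch\'e and Knowles \cite{BK} showed localisation for the extremal eigenvalues. Further from the edge they obtained semilocalisation, which allows an eigenvector to be shared by many vertices of similar degree. At bounded energies, there are finitely supported eigenvectors produced by small pendant trees (see \cite{Salez}), and the local limit can have absolutely continuous spectrum \cite{AB}. We are not aware of any result on the typical eigenvector in the tail at such energies.

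Our first aim is to show that a typical vertex of large degree carries an exponentially localised eigenvector. The degree has to be large, but not in terms of $n$, so that we obtain linearly many such eigenvectors. Our second aim is to show that, in the scale-free case, these eigenvectors asymptotically exhaust the tail of the spectrum. Together, the two results prove the predicted localisation up to a proportion of eigenvectors that vanishes as the energy grows. We do not show that there are no exceptional eigenvectors at all, and we do not locate a mobility edge.

Our starting point is the approach of Bhattacharjee and Schulte \cite{BS} to large degrees. They compare a dependent family of vertex statistics with a power of the independent weights. For this they show that, at the level of the $k$-th largest weight, the comparison fails for only $o(k)$ vertices. Lienau and Schulte \cite{LS} treated component sizes in a similar way. We carry this out for eigenvalues, which we compare with the square roots of the weights, and we lift the correspondence to eigenvectors.

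The main difficulty is that a hub of bounded degree has linearly many competitors of exactly the same degree, so that resonances have to be ruled out down to polynomially small scales. The disorder is discrete, and the limiting spectral measure has a dense set of atoms \cite{Salez}. Hence the usual Wegner estimate is false. We replace it by an anti-concentration bound for the resolvent of a Galton--Watson tree, which holds on an event of probability close to the survival probability and whose rate can be made arbitrarily large. The idea of propagating anti-concentration along robust vertices comes from \cite{ADK3}, where it relies on diverging degrees. Here we use instead that the resolvent encodes the sizes of many generations. We also borrow two-site averaging and decoupling from the fractional moment method \cite{AM,ASFH}, and our induction over scales is in the tradition of \cite{FS}.

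Section~\ref{sec:2} contains the models and the main results. These are proved for a reference model in Section~\ref{sec:3} and transferred to the other models in Section~\ref{sec:4}.

\subsection*{Notation}
A sequence $(k_n)_{n\in\N}$ of positive integers is \emph{intermediate} if $k_n\to\infty$ and $k_n/n\to0$. We write $A_H$ for the adjacency matrix of a graph $H$, $e_x$ for the unit vector at a vertex $x$, and $\|\cdot\|$ for the Euclidean norm and the operator norm. The graph $H-U$ arises from $H$ by deleting the vertices in $U$. By $X_n=o_{\mathbf P}(a_n)$ we mean that $X_n/a_n\xrightarrow{\mathbf P}0$, and \emph{with high probability} means with probability tending to one.

\section{Main results}\label{sec:2}

Let $(W_x)_{x\in\N}$ be independent copies of a positive random variable $W$. Put $\bar w=\E W$ and $L_n=\sum_{x\le n}W_x$. Given the weights, distinct vertices $x,y\in[n]=\{1,\dots,n\}$ are joined in $G_n$ independently with probability $p_{xy}$. We consider the following choices.\smallskip

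\noindent\textbf{I. Reference model.} Here $p_{xy}=1-\exp(-W_xW_y/(n\bar w))$.\smallskip

\noindent\textbf{II. Erased Norros--Reittu model.} Here $p_{xy}=1-\exp(-W_xW_y/L_n)$.\smallskip

\noindent\textbf{III. Chung--Lu model.} Here $p_{xy}=\min\{W_xW_y/L_n,1\}$.\smallskip

\noindent\textbf{IV. Erd\H{o}s--R\'enyi graph.} Here $p_{xy}=d/n$ for a fixed $d>1$. This is model \textbf{III} with $W=d$.\smallskip

We use the following assumptions. The inequality in (A1) says that the graph has a giant component.
\begin{enumerate}
\item[(A1)] $\E W^{2+a}<\infty$ for some $a\in(0,1]$, and $\E W^2>\E W$.
\item[(A2)] The function $w\mapsto\Prob{W>w}$ is regularly varying with index $-\beta$, where $\beta>2$.
\end{enumerate}

Let $D_x$ be the degree of $x$, and let $D$ have the mixed Poisson distribution with parameter $W$, which is the limiting degree distribution. We write $\operatorname{dist}$ for the graph distance and $B_r(x)$ for the corresponding ball. The top eigenvector of the star at $x$ is
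$$
\sigma_x=\frac1{\sqrt2}\Big(e_x+\frac1{\sqrt{D_x}}\sum_{y\sim x}e_y\Big).
$$
For $c>0$, we call a unit eigenvector $\psi$ of $A_{G_n}$ \emph{$c$-localised at $x$} if its eigenvalue $\lambda$ is simple and, for a suitable sign of $\psi$,
\begin{gather*}
|\lambda/\sqrt{D_x}-1|\le D_x^{-c},\qquad \|\psi-\sigma_x\|\le D_x^{-c},\\
\|\psi\,\one\{\operatorname{dist}(x,\cdot)\ge i\}\|\le D_x^{-c\min\{i,\log n\}}\quad\text{for all } i\ge2.
\end{gather*}
Our first result says that nearly all hubs carry such an eigenvector.

\begin{theorem}\label{thm:hubs}
Consider model \textbf{I} under (A1). There is a $c>0$, depending only on the law of $W$, such that for every sequence $T_n\to\infty$,
$$
\frac{\#\{x\in[n]: D_x\ge T_n\text{ and no eigenvector is $c$-localised at }x\}}{n\Prob{D\ge T_n}}\xrightarrow{\mathbf P}0 .
$$
\end{theorem}

Let $\lambda_1\ge\dots\ge\lambda_n$ be the eigenvalues of $A_{G_n}$, with orthonormal eigenvectors $\psi_1,\dots,\psi_n$, and let $q(y)=\inf\{w:\Prob{W>w}\le1/y\}$. In the scale-free case, the eigenvectors from Theorem~\ref{thm:hubs} make up almost the whole tail of the spectrum.

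\begin{theorem}\label{thm:top}
Consider model \textbf{I} under (A1) and (A2), and let $c$ be as in Theorem~\ref{thm:hubs}.For every intermediate sequence $(k_n)_{n\in\N}$,
$$
\frac1{k_n}\#\{i\le k_n:\psi_i\text{ is $c$-localised at some $x$ with }W_x>q(n/k_n)\}\xrightarrow{\mathbf P}1 .
$$
Moreover, $\lambda_{k_n}/\sqrt{q(n/k_n)}\xrightarrow{\mathbf P}1$.
\end{theorem}

Since $T_n$ and $n/k_n$ may diverge arbitrarily slowly, both theorems contain statements about linearly many eigenvectors. For instance, a diagonal argument turns Theorem~\ref{thm:top} into the following. For each $\eps>0$ there is a $\kappa>0$ such that, whenever $1/\kappa\le k\le\kappa n$, with probability at least $1-\eps$ at least $(1-\eps)k$ of the vectors $\psi_1,\dots,\psi_k$ are $c$-localised at vertices of weight greater than $q(n/k)$.

\begin{theorem}\label{thm:models}
Theorems~\ref{thm:hubs} and \ref{thm:top} also hold for models \textbf{II} and \textbf{III}. In particular, Theorem~\ref{thm:hubs} holds for model \textbf{IV}.
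\end{theorem}

\section{Proofs of Theorems~\ref{thm:hubs} and \ref{thm:top}}\label{sec:3}

\subsection{Anti-concentration of the resolvent}
Assume (A1), and let $\xi$ have the distribution $\Prob{\xi=i}=\E[W^{i+1}e^{-W}]/(\bar w\,i!)$, $i\ge0$. Then $b:=\E\xi=\E W^2/\bar w>1$ and $\E\xi^{1+a}<\infty$. All Galton--Watson trees below are ordered and have offspring distribution $\xi$. Let $f$ be the generating function of $\xi$ and $\pi>0$ the survival probability. Since $f'(1-\pi)<1$, we can fix $\eta\in(0,\pi/2)$ with
$$
\rho:=f'(1-\pi+\eta)<1 .
$$
We use this as follows. Suppose that each child of a vertex independently has some property with probability at least $\pi-\eta$. Then the expected number of children without a sibling having this property is at most $\rho$.

In this and the next subsection, $\T$ consists of the generations $0,\dots,m$ of a Galton--Watson tree with root $o$, and $Z_i$ is the size of generation $i$. We write $|v|$ for the generation of $v$, and $\T_v$ for the subtree formed by $v$ and its descendants. For an energy $u\in\R$ put
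$$
R_H=(u-A_H)^{-1},\qquad R_v=R_{\T_v},\qquad g_v=R_v(v,v).
$$
The Schur complement formula gives
\begin{equation}\label{eq:rec}
g_v=\Big(u-\sum_{w\text{ child of }v}g_w\Big)^{-1}.
\end{equation}
If the removal of an edge $\{x,y\}$ splits a tree $H$ into $H_x\ni x$ and $H_y\ni y$, the resolvent identity gives
\begin{equation}\label{eq:split}
R_H(v,w)=R_H(v,x)R_{H_y}(y,w)=R_{H_x}(v,x)R_H(y,w),\quad v\in H_x,\ w\in H_y .
\end{equation}

Let $t$ be large and let $u\in[t/2,2t]$ be transcendental. Then $u$ is not an eigenvalue of any finite graph, so that all resolvents exist. By \eqref{eq:rec},
\begin{equation}\label{eq:basic}
\Big|\sum_{w\text{ child of }v}g_w\Big|\le\frac t4\quad\Longrightarrow\quad\frac1{4t}\le g_v\le\frac4t .
\end{equation}
The following notions depend on $t$, $u$, a threshold $h\in[1,2]$, an integer $M$ and an even integer $j$.
\begin{itemize}
\item A vertex $v$ is \emph{calm} if $|g_v|\le h$.
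\item It is \emph{rich} if each of the generations $j/2,\dots,j$ of $\T_v$ has at least $M$ vertices. The first $M$ vertices in generation $j$ of $\T_v$ are then its \emph{heirs}.
\item It is \emph{clean} if it is rich, the generations $0,\dots,j$ of $\T_v$ have at most $\log t$ vertices in total, and all vertices in generation $j$ of $\T_v$ are calm.
\item It is \emph{$0$-robust} if it is calm. For $k\ge1$, it is \emph{$k$-robust} if it is clean and has a $(k-1)$-robust heir.
\end{itemize}
If $v$ is clean, the bounds in \eqref{eq:basic} hold throughout the generations $0,\dots,j-1$ of $\T_v$. In particular, clean vertices are calm, and $k$-robust vertices are $i$-robust for all $i\le k$.

\begin{lemma}\label{lem:anti}
For every $B>0$ there are an $M\ge8/\pi$ with $(1-\pi/2)^M\le\eta/2$ and arbitrarily large even $j$ with the following properties. If $m\ge j$, then $\Prob{o\text{ is rich}}\ge\pi-\eta/4$. If $t$ is large enough, then for all $u$, $h$, $m$, all $k\ge0$ and all intervals $I$ of length at most $t^{-3jk}$,
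\begin{equation}\label{eq:anti}
\Prob{o\text{ is $k$-robust},\ g_o\in I}\le e^{-Bjk}.
\end{equation}
\end{lemma}

\begin{proof}
Since $\xi$ is not constant, the Kolmogorov--Rogozin inequality \cite[Chapter III]{Petrov} provides a $C$ such that a sum of $N$ independent copies of $\xi$ has no atom of mass greater than $C/\sqrt N$. Choose $M$ as required and such that $C/\sqrt M\le e^{-4B}$. For all large $j$ we then have $M(C/\sqrt M)^{j/2-1}\le e^{-Bj}$. The bound on richness also holds for all large $j$, because $Z_i\to\infty$ almost surely on survival of the untruncated tree.

We prove \eqref{eq:anti} by induction on $k$, the case $k=0$ being trivial. Let $k\ge1$ and suppose that $o$ is clean. Through \eqref{eq:rec}, regard $g_o$ as a function of the variables $g_w\in[-2,2]$, $|w|=j$. Its derivative in $g_w$ is the product of $g_v^2$ over the $j$ strict ancestors $v$ of $w$. Hence
\begin{equation}\label{eq:der}
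t^{-3j}\le(4t)^{-2j}\le\partial g_o/\partial g_w\le(4/t)^{2j}.
\end{equation}
Setting all these variables to zero gives the resolvent of the tree formed by the generations $0,\dots,j-1$. Expanding it in powers of $1/u$, we obtain
$$
g_o=\sum_{i=0}^{j-1}\omega_iu^{-2i-1}+O(t^{-2j}\log t),
$$
where $\omega_i\le(\log t)^{2i}$ is the number of closed walks of length $2i$ from $o$. For two different integer vectors $(\omega_i)_{i<j}$ obeying these bounds, the sums differ by at least $u^{-2j+1}/2$. So for large $t$, at most one vector $(\omega_i)_{i<j}$ is compatible with $o$ being clean and $g_o\in I$.

A closed walk of length $2i$ that reaches generation $i$ goes straight down and straight back. Therefore $\omega_i-Z_i$ is determined by the generations $0,\dots,i-1$. Revealing the generations $j/2+1,\dots,j-1$ one at a time, we see that the probability that $o$ is rich and $(\omega_i)_{i<j}$ equals a prescribed vector is at most $(C/\sqrt M)^{j/2-1}$.

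Finally, condition on the generations $0,\dots,j$, select one of the $M$ heirs $w$, and condition on the subtrees of all other vertices in generation $j$. By \eqref{eq:der}, the event that $o$ is clean and $g_o\in I$ confines $g_w$ to an interval of length at most $t^{-3j(k-1)}$. The probability that this happens and $w$ is $(k-1)$-robust is at most $e^{-Bj(k-1)}$. Multiplying the bounds yields \eqref{eq:anti}.
\end{proof}

To apply this lemma, we need calm vertices to be frequent at every energy, although the eigenvalues of the subtrees become dense as $m\to\infty$.

\begin{lemma}\label{lem:calm}
Let $p(t)$ be the supremum of $\Prob{|g_o|>1}$ over all $m$ and all transcendental $u\in[t/2,2t]$. Then $p(t)\to0$ as $t\to\infty$.
\end{lemma}

\begin{proof}
Take $h=1$ and an integer $L\ge4$ with $b^3\rho^{L-3}\le1/2$. Apply Lemma~\ref{lem:anti} with $B=1+L\log b$ and with $j$ so large that $2^{-j}+(2/\pi)e^{-j}\le1/2$. Put $\ell=Lj$, and let $\mathcal S$ be the event that the generations $0,\dots,\ell$ of the untruncated tree have at most $\log t$ vertices. Fix $u$ and write $p_m=\Prob{|g_o|>1}$. For $m\le\ell$, \eqref{eq:basic} gives $p_m\le\mathbf P(\mathcal S^c)$.

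Let $m>\ell$ and $p=p_{m-\ell}$. On $\mathcal S$, the root is calm if generation $\ell$ is calm. The probability that at least two vertices of generation $\ell$ are not calm is at most $p\,\gamma(p)$, where $\gamma(p)=\E[Z_\ell\min\{1,pZ_\ell\}]$ decreases to zero as $p\downarrow0$.

It remains to consider the event that $\mathcal S$ occurs, $|g_o|>1$, and exactly one vertex $w$ of generation $\ell$ is not calm. Let $o=v_0,\dots,v_\ell=w$ be the path to $w$. We call the children of $v_i$ other than $v_{i+1}$ its \emph{side children}, and write $V_i$ for the sum of their $g$-values. By \eqref{eq:basic}, all vertices off the path in the generations up to $\ell$ are calm, so $|V_i|\le\log t$. The numbers $z_i=1/g_{v_i}$ satisfy
$$
|z_0|\le1,\qquad z_{i+1}=(u-V_i-z_i)^{-1}.
$$
This defines $z_\ell$ as a function of $z_0\in[-1,1]$ and $V_0,\dots,V_{\ell-1}\in[-\log t,\log t]$. As in \eqref{eq:der},
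$$
0\le\partial z_\ell/\partial z_0\le(4/t)^{2\ell},\qquad\partial z_\ell/\partial V_i\ge(4t)^{-2(\ell-i)} .
$$
Let $y$ be a side child of $v_i$ with $2j\le i<\ell-j$. Given $g_w$ and the $g$-values of all other side children, it follows that $g_y$ is confined to an interval of length at most $2\cdot16^{2\ell}t^{-2i}\le t^{-3j}$. Moreover, if $y$ is rich, then on our event it is $1$-robust.

We now sum over $w$. The expected number of $w$ with no rich side child in this range of $i$ is at most $b^{3j}\rho^{(L-3)j}\le2^{-j}$. Each of them fails to be calm with conditional probability $p$. For the other $w$, condition on the offspring numbers along the path, on $\T_w$, on the identity of the first rich side child $y$ in the range, and on the subtrees of all other side children. Then $\T_y$ is a Galton--Watson tree conditioned on having a rich root. By \eqref{eq:anti}, these $w$ contribute at most $b^\ell p\,(2/\pi)e^{-Bj}=(2/\pi)e^{-j}p$. Altogether,
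$$
p_m\le\mathbf P(\mathcal S^c)+\big(\tfrac12+\gamma(p_{m-\ell})\big)p_{m-\ell}.
$$
Let $p_*>0$ satisfy $\gamma(p_*)\le1/4$. For large $t$ we have $\mathbf P(\mathcal S^c)\le p_*/4$, and induction gives $p_m\le p_*$ for all $m$.
\end{proof}

For $M$ and $j$ as in Lemma~\ref{lem:anti} and large $t$, it follows that, uniformly in $u$, $h$ and $k$,
\begin{equation}\label{eq:robust}
\Prob{o\text{ is clean}}\ge\pi-\eta/2\ \text{ if }m\ge j,\qquad\Prob{o\text{ is $k$-robust}}\ge\pi-\eta\ \text{ if }m\ge jk .
\end{equation}
Indeed, the probability that $o$ is rich but not clean tends to zero by Lemma~\ref{lem:calm}. The second bound follows by induction on $k$, because none of $M$ heirs is $(k-1)$-robust with probability at most $(1-\pi/2)^M\le\eta/2$.

\subsection{Decay of the resolvent}
Next we show that the resolvent decays along all paths at once, at a rate that grows with the energy. The bound is stable under small changes of the energy.

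\begin{lemma}\label{lem:decay}
There is a $c_0>0$ such that for all large $t$ and $m$ and all transcendental $u\in[t/2,2t]$, the following holds with probability at least $1-e^{-c_0m}$. Let $\cN=\max\{1,\max_v\|R_v\|\}$, evaluated at $u$. Then at every real energy $u'$ with $|u'-u|\le1/(2\cN^2)$,
$$
|R_o(o,v)|\le\cN^2t^{-c_0m}\quad\text{for all $v$ with }|v|=m .
$$
\end{lemma}

\begin{proof}
By continuity we may take $u'$ transcendental. When $u$ is replaced by $u'$, each $R_v$ changes by at most $1$ in norm, and its norm is at most $2\cN$.

Choose $\tau>0$ and $\rho_1$ with $\rho+be^{-\tau}<\rho_1<1$, and then $\kappa\in(0,1)$ with $e^{4\tau\kappa}\rho_1\le1$. Apply Lemma~\ref{lem:anti} with $h=1$, with $B$ such that $(B-1)\kappa/12\ge\log(4b)$, and with $e^j\ge6/\pi$. Put $k=\lceil\kappa m/(12j)\rceil$, and fix an integer $\ell$ with $(3j+2)/\ell\le\kappa/4$.

Consider a path $o=v_0,\dots,v_m=v$ and put $m'=\lfloor m/2\rfloor$. We call an index $i<m'$ \emph{thick} if $v_i$ has a $k$-robust side child. We call it \emph{tame} if $v_i$ has at most $t/20$ children and all its side children are calm. The \emph{score} of the path is
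$$
\#\{\text{thick indices}\}-\ell\cdot\#\{\text{indices that are not tame}\}.
$$
It depends on $v$ only through $v_{m'}$. Different indices involve independent offspring numbers and subtrees, and these subtrees are truncated at height at least $m/2\ge jk$. So by \eqref{eq:robust} and Lemma~\ref{lem:calm}, for large $t$,
$$
\E\sum_{v_{m'}}e^{-\tau\cdot\text{score}}\le\Big(\rho+be^{-\tau}+e^{\tau\ell}\,\E\big[\xi\big(\one\{\xi>t/20\}+\min\{1,\xi p(t)\}\big)\big]\Big)^{m'}\le\rho_1^{m'} .
$$
Hence all paths have score at least $\kappa m$, except with probability $\rho_1^{m'-m/4}$.

Fix a path with score at least $\kappa m$. Divide the indices $i<m'$ into at most $m/\ell$ intervals of length at most $\ell$. The intervals consisting only of tame indices contain at least $\kappa m$ thick indices in total. Number those among them that have at least three thick indices by $l=1,\dots,N$, in increasing order. Let $y_l<x_l$ be the first and the last thick index in interval $l$. Then
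$$
N\le m/\ell,\qquad\sum_{l=1}^N(x_l-y_l-1)\ge\kappa m-2m/\ell .
$$
We identify $i$ with $v_i$. Let $Q_l$ be the resolvent of $\T_{y_l+1}-\T_{x_l}$, and put $X_l=R_{y_l+1}(x_l,y_{l+1})$. Repeated use of \eqref{eq:split} gives
\begin{equation}\label{eq:factor}
R_o(o,v)=R_o(0,y_1)\,\prod_{l=1}^NQ_l(y_l+1,x_l-1)\,\prod_{l=1}^{N-1}X_l\;\cdot R_{y_N+1}(x_N,m).
\end{equation}
At $u'$, the first and the last factor have modulus at most $2\cN$. The entry $Q_l(y_l+1,x_l-1)$ is the product of the $g$-values along the path, computed in $\T_{y_l+1}-\T_{x_l}$. As the indices involved are tame, \eqref{eq:rec} bounds it by $(4/t)^{x_l-y_l-1}$ at $u'$.

We estimate the $X_l$ at $u$. Condition on the offspring numbers along the path and on which side children are calm and which are $k$-robust. At each $x_l$ and $y_l$, distinguish the first $k$-robust side child, and condition also on the subtrees of all other side children. The $g$-values of the distinguished children are then independent. By \eqref{eq:anti} and \eqref{eq:robust}, for $1\le i\le k$ each of them lies in a given interval of length $t^{-3ji}$ with probability at most $(2/\pi)e^{-Bji}$.

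Let $g$ and $g'$ be the values at $x_l$ and $y_{l+1}$. By the Schur complement formula for these two vertices,
$$
X_l=\frac{s}{\alpha\alpha'-s^2},\qquad\alpha=\alpha_0-g,\quad\alpha'=\alpha_0'-g',
$$
where $\alpha_0,\alpha_0',s$ do not depend on $g,g'$. Put $\delta=t^{-3ji}/2$, and suppose that
\begin{equation}\label{eq:three}
|\alpha|\ge\delta,\qquad|\alpha-s^2/\alpha'|\ge\delta,\qquad|\alpha'-s^2/\alpha|\ge\delta .
\end{equation}
If $\max\{|\alpha|,|\alpha'|\}\ge|s|/2$, then $|\alpha\alpha'-s^2|\ge\delta|s|/2$. Otherwise $|\alpha\alpha'-s^2|\ge3s^2/4\ge\delta|s|$. In both cases $|X_l|\le4t^{3ji}$. Each condition in \eqref{eq:three} fails only if one of $g,g'$ lies in an interval of length $2\delta$ determined by the remaining variables. So, given all distinguished values other than $g$ and $g'$, the probability of $|X_l|>4t^{3ji}$ is at most $(6/\pi)e^{-Bji}\le e^{-(B-1)ji}$.

Let $Y_l$ be the number of $i\in\{1,\dots,k\}$ with $|X_l|>4t^{3ji}$. The variables $X_{l+1},\dots,X_{N-1}$ do not depend on $g$ and $g'$. We can therefore integrate over the pairs $(g,g')$ in the order $l=1,\dots,N-1$. A union bound over the at most $2^{k+N}\le2^m$ ways of writing $k$ as a sum of $N-1$ non-negative integers shows that $\sum_lY_l\ge k$ has conditional probability at most $2^me^{-(B-1)jk}\le(2b)^{-m}$. The expected number of paths is $b^m$. So, except with probability $2^{-m}$, all paths with score at least $\kappa m$ have $\sum_lY_l<k$.

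In that case $|X_l|\le5t^{3j(Y_l+1)}$ at $u'$, and \eqref{eq:factor} yields
$$
|R_o(o,v)|\le4\cN^2\,5^Nt^{3j(k+N)}(4/t)^{\kappa m-2m/\ell}\le4\cN^2\,20^m\,t^{3j-\kappa m/2}\le\cN^2t^{-\kappa m/4}
$$
for large $t$ and $m$. This proves the lemma.
\end{proof}

From now on we assume, as we may, that $c_0\le a/16$.

\subsection{The eigenvector of a hub}
In this subsection, $\T$ is the tree whose root $o$ has $T$ children, each of which starts an independent Galton--Watson tree. Let $\T^r$ consist of its generations $0,\dots,r$, and put $t=\sqrt T$. Let $0<c_1\le a/(16\log b)$. Fix an integer $K\ge4$ with $c_0(K-2)\ge1+\log b+2/c_1$, and define
$$
r_0=\lfloor c_1\log T\rfloor,\quad r_1=4r_0,\quad r_{s+1}=Kr_s\ \ (s\ge1),
$$
$$
\theta=t^{-c_0/4},\qquad\Lambda=t^{\eps},\qquad\eps=\frac{c_0}{100K}.
$$
Whenever $s$ is given, we abbreviate $r=r_s$ and $r'=r_{s+1}$. For large $T$,
\begin{equation}\label{eq:scales}
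r'\ge4r,\qquad\Lambda^{r'}\le\theta^{-r/25},\qquad T\le e^{2r/c_1}.
\end{equation}
Any factor $e^{O(r)}$, such as $T$, $2^s$ or $b^{r'}$, is $\Lambda^{o(r)}$ as $T\to\infty$, uniformly in $s$. We absorb such factors without comment.

\begin{prop}\label{prop:tree}
There is a $c>0$ such that the following holds for every $B'>0$. For large $T$, there are deterministic sets $\cW_s(z)$ of ordered trees, for $s\ge0$ and $z\in\R$, with
\begin{equation}\label{eq:weg}
\Prob{\T^{r_s}\in\cW_s(z)}\le e^{-B'r_s}.
\end{equation}
With high probability as $T\to\infty$, there are for every $s\ge0$ a number $\mu_s$ and a vector $\phi_s$ supported on $\T^r$ such that
\begin{enumerate}[(a)]
\item $|\mu_s/t-1|\le t^{-c}$, $\|\phi_s-\sqrt2\sigma_o\|\le t^{-c}$, and $\|\phi_s\one\{|\cdot|\ge i\}\|\le t^{-ci}$ for $i\ge2$;
\item $\|(A_\T-\mu_s)\phi_s\|\le\theta^r$;
\item if $|u-\mu_s|\le\Lambda^{-3r'}$, then the resolvent of $\T^{r'}-o$ at $u$ exists, and its entries $(x,v)$ with $|x|\le r$ and $|v|=r'$ have modulus at most $\theta^{2r'}$;
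\item if $|z-\mu_s|\le\Lambda^{-r'}$, then $\T^r\in\cW_s(z)$.
\end{enumerate}
\end{prop}

\begin{proof}
We write $R_v^r(u)$ and $g_v^r(u)$ for $R_v$ and $g_v$ computed in $\T^r$ at the energy $u$. Put
$$
\cN_r(u)=\max\Big\{1,\max_{v\ne o}\|R^r_v(u)\|\Big\},\qquad F_r(u)=u-\sum_{|v|=1}g_v^r(u).
$$
Away from its poles, $F_r'\ge1$. Let $\phi^r(u)$ be the vector that equals $1$ at $o$ and $R_v^r(u)e_v$ on the subtree of each child $v$ of $o$. Its value at a vertex is the product of the $g$-values along the path from $o$, with $o$ excluded, and $(u-A_{\T^r})\phi^r(u)=F_r(u)e_o$. Let $\mu_{-1}=t$, and let $\mu_s$ be the zero of $F_{r_s}$ closest to $\mu_{s-1}$, the smaller one in case of a tie. Then $\mu_s$ is determined by $\T^{r_s}$. We will take $\phi_s=\phi^{r_s}(\mu_s)$.

\smallskip\noindent\emph{Step 1: Definitions.}
Let $\mathcal U_s\subset[t/2,2t]$ be a set of at most $3t\Lambda^{3r'}$ transcendental numbers such that every point of $[t/2,2t]$ is within $\Lambda^{-3r'}$ of $\mathcal U_s$. Write $[z]_s$ for a point of $\mathcal U_s$ nearest to $z$, and put $u_s=[\mu_s]_s$. We may assume that $B'$ is large. Take $M$ and $j$ from Lemma~\ref{lem:anti} with $B=3(B'+1+2/c_1)/\eps$, and put
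$$
k_{-1}=0,\qquad k_s=\lfloor\eps r_s/(3j)\rfloor,\qquad h_s=2-2^{-s}.
$$
Note that $t^{3jk_s}\le\Lambda^r$. Split the children of $o$, together with their subtrees, into two \emph{halves} with at least $\lfloor T/2\rfloor$ children each.

For $i\in\{1,2\}$, let $\cW_s^i(z)$ be the following property of $\T^r$. At the energy $u=[z]_s$ and with threshold $2$, some child of $o$ in half $i$ is $k_s$-robust, and $|F_r(u)|\le\Lambda^{-r}/2$. Applying \eqref{eq:anti} to each child in half $i$, conditionally on the subtrees of all other children, we find
\begin{equation}\label{eq:weg2}
\mathbf P\big(\cW_s^i(z)\mid\text{the other half}\big)\le Te^{-Bjk_s}\le e^{-B'r}.
\end{equation}
So \eqref{eq:weg} holds with $\cW_s(z)=\cW_s^1(z)$.

For a given half and $u\in\mathcal U_s$, define sets $\cC_k^s(u)$ in $\T^{r_s}$, at the energy $u$ and with threshold $h_s$, as follows. The set $\cC_0^s(u)$ consists of the calm children of $o$ in that half, and $\cC_{k+1}^s(u)$ consists of the heirs of the clean vertices in $\cC_k^s(u)$. We call $\cC_k^s(u)$ \emph{large} if it has at least $2^k\lfloor T/2\rfloor$ elements. If it is non-empty, some child of $o$ in that half is $k$-robust.

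\smallskip\noindent\emph{Step 2: The good event.}
With high probability, the following statements hold for all $s\ge0$.
\begin{enumerate}
\item[(E1)] Every $v$ with $1\le|v|\le r_1$ has at most $T^{1-a/8}$ children, and $|\T^{r+1}|\le T(2b)^r$.
\item[(E2)] If $z$ is an eigenvalue of the subtree of $\T^{r'}$ rooted at any vertex of one half, then $\cW_s^i(z)$ fails for the other half $i$.
\item[(E3)] If $s\ge1$, then the conclusion of Lemma~\ref{lem:decay} holds with $u=u_s$ and $m=r'-r-1$ for all subtrees of $\T^{r'}$ rooted in generation $r+1$.
\item[(E4)] For both halves, all $u\in\mathcal U_s$ and all $k_{s-1}\le k<k_s$, if $\cC_k^s(u)$ is large, then so is $\cC_{k+1}^s(u)$.
\end{enumerate}
By Markov's inequality, the first part of (E1) fails with probability $O(T^{1+a/4-(1+a)(1-a/8)})=o(1)$, and the second part with probability $O(2^{-r})$.

In (E2) there are at most $r'|\T^{r'}|$ eigenvalues. The expectation of this number is $e^{O(r)}$, with a constant not depending on $B'$. By \eqref{eq:weg2}, (E2) fails with probability at most $e^{-r}$.

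The subtrees in (E3) are independent of $\T^{r+1}$, and hence of $u_s$. So (E3) fails with probability at most $Tb^re^{-c_0(K-2)r}\le e^{-r}$.

For (E4), fix $u$. Given $\cC_0^s(u),\dots,\cC_k^s(u)$, the subtrees rooted in $\cC_k^s(u)$ are independent truncated Galton--Watson trees, each conditioned on having a calm root. This follows by induction on $k$. Indeed, clean vertices are calm. Moreover, given that $v$ is clean and given the first $j$ generations of its subtree, the subtrees in generation $j$ are conditioned only on having calm roots. By \eqref{eq:robust}, the vertices of $\cC_k^s(u)$ are thus clean independently with probability at least $\pi/2$. As $M\ge8/\pi$, Hoeffding's inequality shows that the implication in (E4) fails with probability at most $\exp(-\pi^22^k\lfloor T/2\rfloor/8)$. Since $\log|\mathcal U_s|=O(r_s\log t)$, and $r_s=O(2^{k_{s-1}})$ for $s\ge1$, the sum of these bounds over $k$, $u$ and $s$ tends to zero.

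The other bounds also have a vanishing sum over $s$. From now on, we assume (E1)--(E4) and that $T$ is large.

\smallskip\noindent\emph{Step 3: The initial scale.}
We prove by induction that $|\mu_s-\mu_0|\le1-2^{-s}$ and
\begin{equation}\label{eq:ind}
\cN_r(\mu_s)\le2\Lambda^r,\qquad\|(A_\T-\mu_s)\phi_s\|\le\theta^r,\qquad\cC_{k_s}^s(u_s)\text{ is large in both halves}.
\end{equation}
A forest in which each vertex has at most $\Delta$ children has norm at most $2\sqrt\Delta$. So by (E1), $\T^{r_1}-o$ has norm at most $2t^{1-a/8}$. The Neumann series shows that $g_v^{r_0}(u)=(1+O(t^{-a/8}))/u$ for $v\ne o$ and $u\in[t/2,2t]$. Hence $\mu_0=t(1+O(t^{-a/8}))$. It also gives $\cN_{r_0}(\mu_0)=1$ and
\begin{equation}\label{eq:init}
\|\phi_0-\sqrt2\sigma_o\|=O(t^{-a/8}),\qquad\|\phi_0\one\{|\cdot|\ge i\}\|\le2(3t^{-a/8})^{i-1},\quad i\ge1 .
\end{equation}
The vector $(A_\T-\mu_s)\phi_s$ is supported on generation $r+1$, where it equals the value of $\phi_s$ at the parent. So \eqref{eq:init} and (E1) give the second claim in \eqref{eq:ind} for $s=0$. All children of $o$ are calm, so the third claim follows from (E4).

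\smallskip\noindent\emph{Step 4: Absence of resonances.}
Assume \eqref{eq:ind} for some $s$. By the resolvent identity,
\begin{equation}\label{eq:shift}
|g_v^r(u)-g_v^r(\mu_s)|\le16\Lambda^{2r-r'}\le16\Lambda^{-2r}\quad\text{if }|u-\mu_s|\le2\Lambda^{-r'},\ v\ne o .
\end{equation}
Let $|z-\mu_s|\le\Lambda^{-r'}$. Then \eqref{eq:shift} applies to $u_s$ and to $[z]_s$. A vertex that is calm at $u_s$ with threshold $h_s$ is therefore calm at $[z]_s$ with threshold $2$. Moreover, $|F_r([z]_s)|\le2\Lambda^{-r'}+16T\Lambda^{-2r}\le\Lambda^{-r}/2$. Hence both $\cW_s^1(z)$ and $\cW_s^2(z)$ hold, which proves (d). By (E2), no such $z$ is an eigenvalue of a subtree of $\T^{r'}$ rooted at a vertex $v\ne o$. This means that
\begin{equation}\label{eq:nr}
\cN_{r'}(\mu_s)\le\Lambda^{r'}.
\end{equation}

Let $|u-\mu_s|\le\Lambda^{-3r'}$. By \eqref{eq:nr}, $\cN_{r'}\le2\Lambda^{r'}$ at both $u$ and $u_s$. For $w$ in generation $r+1$ and a descendant $v$ of $w$ in generation $r'$, we thus have at the energy $u$ that
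$$
|R_w^{r'}(w,v)|\le4\Lambda^{2r'}t^{-c_0(r'-r-1)}\le4\Lambda^{2r'}\theta^{8r'/3}.
$$
This follows from (E3) if $s\ge1$, and from the Neumann series if $s=0$. By \eqref{eq:split}, the entries in (c) are bounded by $2\Lambda^{r'}$ times the right-hand side. This proves (c).

\smallskip\noindent\emph{Step 5: The next scale.}
Put $\varrho=(A_\T-\mu_s)\phi_s$. Let $1\le|v|\le r$, let $v^-$ be the parent of $v$, and let $H$ be the subtree of $\T^{r'}$ rooted at $v$. Then
$$
(\mu_s-A_H)\phi_s|_H=\phi_s(v^-)e_v-\varrho|_H .
$$
Apply $R_v^{r'}(\mu_s)$, and recall that $\phi_s(v)=g_v^r(\mu_s)\phi_s(v^-)$. With \eqref{eq:nr}, we obtain
\begin{equation}\label{eq:depth}
|g_v^{r'}(\mu_s)-g_v^r(\mu_s)|\,|\phi_s(v^-)|\le\Lambda^{r'}\theta^r,\qquad\|\phi^{r'}(\mu_s)-\phi_s\|\le\Lambda^{r'}\theta^r .
\end{equation}
In particular, $|F_{r'}(\mu_s)|\le T\Lambda^{r'}\theta^r\le\theta^{r/2}$. By \eqref{eq:scales}, $\theta^{r/2}\le\Lambda^{-3r'}/2$. Since $F_{r'}'\ge1$ and $F_{r'}$ has no pole at distance less than $\Lambda^{-r'}$ from $\mu_s$, it follows that
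\begin{equation}\label{eq:cauchy}
|\mu_{s+1}-\mu_s|\le\theta^{r/2},\qquad\|\phi_{s+1}-\phi_s\|\le\Lambda^{r'}\theta^r+2t\Lambda^{2r'}\theta^{r/2}\le\theta^{r/4}.
\end{equation}
The first claim in \eqref{eq:ind} for $s+1$ now follows from \eqref{eq:nr}. By (c), $|\phi_{s+1}|\le\theta^{2r'}$ on generation $r'$, which together with (E1) gives the second claim.

For the third claim, let $v$ either belong to $\cC_0^s(u_s)$ or lie $j$ generations below a clean vertex of $\cC_k^s(u_s)$, where $k<k_s$. All strict ancestors of $v$ other than $o$ have $g^r$-values at least $1/(4t)$ at $u_s$, and hence at least $1/(5t)$ at $\mu_s$ by \eqref{eq:shift}. So $|\phi_s(v^-)|\ge(5t)^{-jk_s}\ge\Lambda^{-r}$. Since $|u_{s+1}-\mu_s|\le\Lambda^{-3r'}$, we conclude from \eqref{eq:shift}, \eqref{eq:depth} and \eqref{eq:nr} that
$$
|g_v^{r'}(u_{s+1})-g_v^r(u_s)|\le16\Lambda^{-2r}+\Lambda^{r+r'}\theta^r+2\Lambda^{-r'}\le h_{s+1}-h_s .
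$$
Thus all these vertices are still calm at the next scale, and $\cC_{k_s}^{s+1}(u_{s+1})\supseteq\cC_{k_s}^s(u_s)$. By (E4), $\cC_{k_{s+1}}^{s+1}(u_{s+1})$ is large. This completes the induction and proves (b).

Finally, (a) follows by summing \eqref{eq:init} and \eqref{eq:cauchy}. For the last bound in (a), note that $\phi_{s+1}-\phi_s$ vanishes on $\{|\cdot|\ge i\}$ unless $r_s\ge i/K$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:hubs}}
Fix $\zeta>0$ with $1/(2+a)<1/2-5\zeta$. For $U\subseteq[n]$, write $W(U)=\sum_{y\in U}W_y$. Let $\mathcal G$ be the event that
$$
|L_n-n\bar w|\le n^{1/2+\zeta},\qquad\sum_{y\le n}W_y^2\le2bn\bar w,\qquad\max_{y\le n}W_y\le n^{1/2-5\zeta}.
$$
By (A1), it holds with high probability. Let $S_r(x)$ be the breadth-first spanning tree of $B_r(x)$, with the children of each vertex put in uniformly random order. Let $\widehat\T$ be the tree of the previous subsection with $T$ replaced by the random variable $D$. The next lemma decouples a ball from its complement.

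\begin{lemma}\label{lem:dom}
For large $n$, all $r\ge1$, all ordered trees $S$ with $|S|\le n$ and all sets $\mathcal H$ of unlabelled graphs,
\begin{multline*}
\Prob{\mathcal G,\ W(B_r(x))\le n^{1/2-2\zeta},\ S_r(x)=S,\ G_n-B_r(x)\in\mathcal H}\\
\le2\,\Prob{\widehat\T^r=S}\,\Prob{G_n-\{1,\dots,|S|\}\in\mathcal H}.
\end{multline*}
\end{lemma}

\begin{proof}
Let $d_v$ be the number of children of $v$ in $S$. There are at most $n^{|S|-1}$ ways to label $S$ with root $x$, and the random order matches a given labelling with probability $\prod_v1/d_v!$. Given the weights, the edges of $S$ are present with probability at most $W_x^{d_o}\prod_{v\ne o}(W_v^{d_v+1}/(n\bar w))$. Let $U$ be the set of vertices in the generations before $r$. Under the conditions on the weights, the probability that there is no edge from $U$ to $[n]\setminus S$ is
$$
\exp\big(-W(U)(L_n-W(S))/(n\bar w)\big)\le2e^{-W(U)} .
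$$
These events and $\{G_n-S\in\mathcal H\}$ involve disjoint sets of pairs. We now drop the conditions on the weights and take expectations. The weights in $S$ are independent of $G_n-S$, and the result is the right-hand side of the claim.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hubs}]
Put $R=\lfloor\zeta\log n/\log(2b)\rfloor$. Choose $c_1$ so small that $r_1+1\le R$ for all $T\le\sqrt n$ and large $n$. For such $T$, let $s$ be maximal with $r_{s+1}+1\le R$. Then $r=r_s\ge R/K^2$, so that $n=e^{O(r)}$. We choose $B'$ in Proposition~\ref{prop:tree} such that $e^{-B'r}\le n^{-3}$.

Call $x$ \emph{moderate} if $D_x+W(B_1(x))\le n^{1/2-4\zeta}$. Given weights satisfying $\mathcal G$, the sum $\sum_{y\sim x}(1+W_y)$ has independent terms. Its mean and each of its terms are $O(n^{1/2-5\zeta})$. By the Chernoff bound, all vertices are moderate with high probability.

Call a vertex $x$ with $D_x=T\le\sqrt n$ \emph{good} if
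\begin{enumerate}[(i)]
\item $W(B_R(x))\le n^{1/2-2\zeta}$, and $B_R(x)$ induces a tree;
\item $S_R(x)$ has the properties (a)--(d) of Proposition~\ref{prop:tree} for the above $s$;
\item $S_r(x)\notin\cW_s(z)$ for all eigenvalues $z$ of $G_n-B_r(x)$.
\end{enumerate}
Note that (a)--(d) involve only the generations up to $R$. We claim that, uniformly in $T_n\le T\le\sqrt n$,
\begin{equation}\label{eq:good}
\Prob{\mathcal G,\ D_x=T,\ x\text{ is moderate and not good}}=o(1)\,\Prob{D=T}.
\end{equation}

Condition on weights satisfying $\mathcal G$ and on the neighbours of a moderate $x$. Counting paths shows that the expectation of $W(B_R(x))$ is at most $n^{1/2-4\zeta}(2b)^R\le n^{1/2-3\zeta}$. Now reveal the breadth-first tree, testing only pairs with an undiscovered endpoint. The conditional probability of a further edge inside the ball is then at most $W(B_R(x))^2/(n\bar w)$. So (i) fails with conditional probability $O(n^{-\zeta})$. By Lemma~\ref{lem:dom} with radius $1$, the probability that $\mathcal G$ holds and $x$ is moderate with degree $T$ is at most $2\Prob{D=T}$. This deals with (i).

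By Lemma~\ref{lem:dom} and Proposition~\ref{prop:tree}, the event that (i) holds and (ii) fails contributes $o(1)\Prob{D=T}$. For the event that (i) holds and (iii) fails, we use Lemma~\ref{lem:dom} with radius $r$. For each of the at most $n$ values of $|S|$, the graph $G_n-\{1,\dots,|S|\}$ has at most $n$ eigenvalues. By \eqref{eq:weg}, the contribution is at most $2\Prob{D=T}n^2e^{-B'r}$. This proves \eqref{eq:good}. By Markov's inequality, the number of vertices of degree at least $T_n$ that are not good is $o_{\mathbf P}(n\Prob{D\ge T_n})$.

It remains to find a localised eigenvector at a good vertex $x$. Put $O=G_n-B_r(x)$ and $J=[\mu_s-\Lambda^{-3r'},\mu_s+\Lambda^{-3r'}]$. By (iii) and (d),
\begin{equation}\label{eq:out}
A_O\text{ has no eigenvalue within }\Lambda^{-r'}\text{ of }\mu_s .
\end{equation}
Suppose that $G_n-x$ has a unit eigenvector $\chi$ with eigenvalue $u\in J$. Let $H$ be the forest induced by $B_{r'}(x)\setminus\{x\}$. The vector $(u-A_H)\chi|_H$ is supported on generation $r'$, and the moduli of its entries sum to at most $n$. By (c), $|\chi|\le n\theta^{2r'}$ on $B_r(x)\setminus\{x\}$. Therefore $\|\chi|_O\|\ge1/2$ and $\|(A_O-u)\chi|_O\|\le n^2\theta^{2r'}$. So $A_O$ has an eigenvalue within $\theta^{r'}$ of $u$, which contradicts \eqref{eq:out}.

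Hence $G_n-x$ has no eigenvalue in $J$. By Cauchy interlacing, $G_n$ has at most one eigenvalue in $J$, counted with multiplicity. By (b), the spectral projection of $\phi_s$ onto the complement of $J$ has norm at most $\Lambda^{3r'}\theta^r\le\theta^{r/2}$. So $J$ contains exactly one eigenvalue, and its unit eigenvector $\psi$ satisfies
$$
\big\|\psi-\phi_s/\|\phi_s\|\big\|\le2\theta^{r/2}
$$
for a suitable sign. Since $r\ge R/K^2$, this and (a) show that $\psi$ is $c$-localised at $x$, after decreasing $c$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:top}}
We have to show that there are hardly any large eigenvalues besides those just found. The following lemma compares eigenvalues and weights, in the way that \cite[Theorem 3.2]{BS} compares degrees and weights. Its proof uses a decomposition into stars and a remainder, as in \cite{KS,MP,CLV}.

\begin{lemma}\label{lem:count}
Assume (A1) and (A2). For $\delta\in(0,1)$ and $T=T_n\to\infty$,
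$$
\#\{i:\lambda_i>(1+2\delta)\sqrt T\}\le\#\{x\in[n]:W_x>T\}+o_{\mathbf P}(n\Prob{W>T}).
$$
\end{lemma}

\begin{proof}
We first show that there is a constant $L$ such that, with high probability, every set of $k\ge1$ vertices spans fewer than $Lk$ edges. With high probability, $\sum_{x\le n}W_x^{2+a}\le2n\E W^{2+a}$. Given such weights, H\"older's inequality bounds the expected number of edges in any set of $k$ vertices by $Ck(k/n)^{\nu}$, where $\nu=a/(2+a)$. For a large integer $L$, the probability that the claim fails is thus at most
$$
\sum_{k=1}^n\Big(\frac{en}k\Big)^k\Big(\frac{eC(k/n)^\nu}L\Big)^{Lk}\le\sum_{k=1}^n\Big(\frac k{2n}\Big)^k\longrightarrow0 .
$$
On this event, the edges can be oriented with out-degrees at most $2L$. By the Schur test, every subgraph with maximal degree $\Delta$ then has norm at most $2\sqrt{2L\Delta}$.

Let $V_1=\{x:T^{3/4}<W_x\le T\}$ and $V_2=\{x:W_x\le T^{3/4}\}$. Delete all vertices with $W_x>T$. Delete also the $x\in V_1$ with $D_x>(1+\delta)T$ and the $x\in V_2$ with $D_x>2T^{3/4}$. On $\mathcal G$, the Chernoff bound shows that the expected number of vertices of the last two kinds is at most $ne^{-c'T^{3/4}}$ for some $c'>0$. By interlacing, each deletion lowers the number of eigenvalues above a given level by at most one.

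We split the remaining edges into three classes. The edges within $V_2$ form a graph of norm $O(T^{3/8})$. The edges joining a vertex of $V_2$ to its unique neighbour in $V_1$ form disjoint stars, whose norm is at most $\sqrt{(1+\delta)T}$. Each of the other edges lies within $V_1$ or on a path of length two with both ends in $V_1$. By $\E W^2<\infty$ and (A2), their number $N$ satisfies
$$
\E N\le Cn\big(\E[W\one\{W>T^{3/4}\}]\big)^2=nT^{-\frac32(\beta-1)+o(1)}.
$$
The squared eigenvalues of this third graph sum to $2N$. So at most $2N/(\delta^2T)$ of its eigenvalues exceed $\delta\sqrt T$. As $1+\frac32(\beta-1)>\beta$, this number is $o_{\mathbf P}(n\Prob{W>T})$. Weyl's inequality completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:top}]
Write $q=q(n/k_n)$. By (A2), $n\Prob{W>yq}\sim y^{-\beta}k_n$ for every $y>0$, see \cite[Theorem 3.6]{Resnick}. As the weights are independent,
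\begin{equation}\label{eq:weights}
\#\{x:W_x>yq\}=y^{-\beta}k_n+o_{\mathbf P}(k_n).
\end{equation}
Let $0<y<y'<y''$. By the Chernoff bound, all but $o_{\mathbf P}(k_n)$ of the vertices with $W_x>y''q$ have $D_x\ge y'q$. Similarly, $n\Prob{D\ge y'q}\le n\Prob{W>y'q/2}+o(k_n)=O(k_n)$. So by Theorem~\ref{thm:hubs}, all but $o_{\mathbf P}(k_n)$ of the vertices with $W_x>y''q$ carry a $c$-localised eigenvector whose eigenvalue exceeds $\sqrt{yq}$. Different vertices carry different eigenvectors, because such an eigenvector is close to $1/\sqrt2$ at its own vertex and close to zero at every other vertex.

Letting $y''\downarrow y$ in \eqref{eq:weights} gives a lower bound on the number of eigenvalues above $\sqrt{yq}$. Lemma~\ref{lem:count} with $\delta\downarrow0$ gives the matching upper bound. Hence
$$
\#\{i:\lambda_i>\sqrt{yq}\}=y^{-\beta}k_n+o_{\mathbf P}(k_n),\qquad y>0 .
$$
This implies $\lambda_{k_n}/\sqrt q\xrightarrow{\mathbf P}1$. For $y>1$, it also shows that with high probability the $(y'')^{-\beta}k_n+o_{\mathbf P}(k_n)$ eigenvectors found above are, up to signs, among $\psi_1,\dots,\psi_{k_n}$. Letting $y''\downarrow1$ proves the first assertion.
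\end{proof}

\section{Applications}\label{sec:4}
We finally transfer the results to models \textbf{II}--\textbf{IV} by contiguity. The argument is that of Janson \cite{Janson}, and we include it since it is short.

\begin{proof}[Proof of Theorem~\ref{thm:models}]
Let $p_{xy}$ be the edge probabilities of model \textbf{I}, and $p'_{xy}$ those of model \textbf{II} or \textbf{III}. By (A1), $\max_{x,y}p_{xy}\xrightarrow{\mathbf P}0$. Moreover, with $\delta_n=L_n/(n\bar w)-1$, the sequences $n\delta_n^2$, $n^{-1}\sum_{x<y}p_{xy}$ and $\sum_{x<y}p_{xy}^2$ are tight. With high probability, $|p'_{xy}-p_{xy}|\le Cp_{xy}(|\delta_n|+p_{xy})$ for all $x,y$. Hence
$$
X_n=\sum_{x<y}\frac{(p'_{xy}-p_{xy})^2}{p_{xy}(1-p_{xy})}
$$
is tight. Given the weights, the likelihood ratio of the second model with respect to the first has second moment at most $e^{X_n}$. Let $\mathcal A_n$ be events depending on the graph and the weights, and write $\mathbf P'$ for the law of the second model. By the Cauchy--Schwarz inequality,
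$$
\mathbf P'(\mathcal A_n\mid W_1,\dots,W_n)^2\le e^{X_n}\,\mathbf P(\mathcal A_n\mid W_1,\dots,W_n).
$$
So $\mathbf P(\mathcal A_n)\to0$ implies $\mathbf P'(\mathcal A_n)\to0$. Theorems~\ref{thm:hubs} and \ref{thm:top} assert convergence in probability, and therefore carry over. The constant weight $W=d>1$ satisfies (A1), which gives the statement for model \textbf{IV}.
\end{proof}

\end{document}
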